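\documentclass[11pt]{article}
\usepackage{a4wide,amssymb,amsmath,amsthm}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{claim}[theorem]{Claim}
\newtheorem{observation}[theorem]{Observation}
\newtheorem{question}[theorem]{Question}
\newtheorem{problem}[theorem]{Problem}
\newcommand{\cM}{\mathcal M}
\newcommand{\cB}{\mathcal B}
\newcommand{\wt}{\operatorname{wt}}
\newcommand{\se}{\subseteq}
\newcommand{\sm}{\setminus}

\begin{document}

\title{Minimal Ramsey graphs and Ramsey equivalence\\ for 2-connected graphs}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Let $\cM_q(H)$ be the set of graphs that are minimal with the property that each $q$-colouring of their edges has a monochromatic copy of $H$. Clemens, Liebenau and Reding proved that, if $H$ is $3$-connected or a triangle, then every graph that is not $q$-Ramsey for $H$ is an induced subgraph of infinitely many members of $\cM_q(H)$. We show the following for $2$-connected graphs $H$.
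\begin{itemize}
\item Every graph that is not $(q-1)$-Ramsey for $H$, and every member of $\cM_r(H)$ with $r<q$, is an induced subgraph of infinitely many members of $\cM_q(H)$.
\item The same holds for every graph that is not $q$-Ramsey, provided $H$ is a subdivision of a $3$-connected graph, is strictly $2$-balanced, or has no separating pair of non-adjacent vertices. It fails, for every $q\ge2$, for a $2$-connected graph on $13$ vertices.
\item The set $\cM_q(H)$ determines $H$ among $2$-connected graphs.
\end{itemize}
The main step is a construction of signal senders for all $2$-connected graphs.
\end{abstract}

\section{Introduction}

We write $G\to(H)_q$, and call $G$ \emph{$q$-Ramsey} for $H$, if the edges of $G$ cannot be coloured with $q$ colours without creating a monochromatic copy of $H$. The subgraph-minimal graphs with this property form the set $\cM_q(H)$. The study of these sets goes back to Burr, Erd\H{o}s and Lov\'asz~\cite{BEL}. By work of R\"odl and Ruci\'nski~\cite{RRu}, they are infinite whenever $H$ contains a cycle and $q\ge2$.

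Which graphs occur inside members of $\cM_q(H)$? A proper subgraph of a member is not $q$-Ramsey. Clemens, Liebenau and Reding~\cite{CLR} showed that there is no other obstruction if $H$ is $3$-connected or a triangle: every graph that is not $q$-Ramsey for $H$ is then an induced subgraph of infinitely many members of $\cM_q(H)$. For two colours this is due to Burr, Faudree and Schelp~\cite{BFS} (cliques) and to Burr, Ne\v{s}et\v{r}il and R\"odl~\cite{BNR}. In particular, the conclusion applies to all members of $\cM_r(H)$ with $r<q$. It was suggested in~\cite{CLR} that both statements might hold whenever $\cM_q(H)$ is infinite.

We settle both suggestions for the class of $2$-connected graphs. The second one is true.

\begin{theorem}\label{thm:minimal}
Let $H$ be $2$-connected and let $q>r\ge2$. Every $F\in\cM_r(H)$ is an induced subgraph of infinitely many graphs in $\cM_q(H)$.
\end{theorem}

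This is a special case of the next result, in which being $1$-Ramsey means containing $H$.

\begin{theorem}\label{thm:spare}
Let $H$ be $2$-connected and let $q\ge2$. Let $F$ be a graph such that, for each vertex $z$, the graph $F-z$ is not $(q-1)$-Ramsey for $H$. Then $F$ is an induced subgraph of infinitely many graphs in $\cM_q(H)$.
\end{theorem}

Taking $F$ of large girth and chromatic number, we see that maximum degree, genus and chromatic number are unbounded on $\cM_q(H)$ for every $2$-connected $H$ and every $q\ge2$.

For many graphs no spare colour is needed. Call an edge $e$ of $H$ \emph{safe} if an $H$-free graph always stays $H$-free when we add a disjoint copy of $H-e$ and identify the ends of $e$ with two non-adjacent vertices. Recall that $H$ is \emph{strictly $2$-balanced} if it is the only maximiser of $(|E(J)|-1)/(v(J)-2)$ among its subgraphs $J$ with at least three vertices.

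\begin{theorem}\label{thm:full}
Let $H$ be a $2$-connected graph in which all edges are safe, or some edge at a vertex of degree two is safe. For $q\ge2$, every graph that is not $q$-Ramsey for $H$ is an induced subgraph of infinitely many graphs in $\cM_q(H)$. The hypothesis holds if
\begin{enumerate}
\item[(a)] every separating pair of vertices of $H$ is adjacent, or
\item[(b)] $H$ is strictly $2$-balanced, or
\item[(c)] $H$ is a subdivision of a $3$-connected graph.
\end{enumerate}
\end{theorem}

Case (a) contains the theorem of~\cite{CLR} and also covers all $2$-connected chordal graphs. Some hypothesis is necessary, as the first suggestion is false.

\begin{theorem}\label{thm:counter}
There is a $2$-connected graph $H_0$ on $13$ vertices such that, for every $q\ge2$, some graph that is not $q$-Ramsey for $H_0$ is a subgraph of no member of $\cM_q(H_0)$.
\end{theorem}

Thus $3$-connectivity cannot be weakened to $2$-connectivity in~\cite[Theorem 1.2]{CLR}, and for general $2$-connected graphs the spare colour in Theorem~\ref{thm:spare} is needed.

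Two graphs are \emph{$q$-equivalent} if they have the same $q$-Ramsey graphs. Fox, Grinshpun, Liebenau, Person and Szab\'o~\cite{FGLPS} asked whether non-isomorphic connected graphs can be $2$-equivalent. This is still open, see~\cite{AS}. Equivalence has been excluded, for instance, for two $3$-connected graphs~\cite{CLR} and for graphs with different chromatic numbers~\cite{Sav}; see also~\cite{ARU}.

\begin{theorem}\label{thm:equiv}
For every $q\ge2$, no two non-isomorphic $2$-connected graphs are $q$-equivalent.
\end{theorem}

Like the earlier containment results, ours rest on signal senders~\cite{BEL}. A \emph{positive (negative) signal sender} is a graph that is not $q$-Ramsey for $H$ and has two \emph{signal edges} which get equal (distinct) colours in each $q$-colouring without a monochromatic $H$. Senders were known for $3$-connected graphs and the triangle~\cite{BEL,BNR,RS} and for cycles~\cite{Sig}. With two colours they were also known for cliques with a pendant edge~\cite{Gr}, and related gadgets for cliques with an added vertex of degree two appear in~\cite{GRS}. Boyadzhiyska, Clemens and Gupta~\cite{BCG} used senders to build more flexible pattern gadgets.

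\begin{theorem}\label{thm:senders}
For every $2$-connected $H$ and every $q\ge2$ there are positive and negative signal senders whose signal edges are arbitrarily far apart.
\end{theorem}

The difficulty is that gluing graphs along edges can create new copies of $H$ once $H$ has a separating pair. We therefore build senders together with an explicit colouring, using the girth Ramsey theorem of Reiher and R\"odl~\cite{RR}. To exclude an unwanted copy of $H$, we examine an edge of it that lies on as many short cycles as possible.

Section~\ref{sec:prelim} collects the tools. We prove Theorem~\ref{thm:senders} in Section~\ref{sec:senders}, the containment results in Section~\ref{sec:contain}, and Theorem~\ref{thm:equiv} in Section~\ref{sec:equiv}. We close with open problems.

\section{Preliminaries}\label{sec:prelim}

{\bf Notation.}
Throughout, $H$ is $2$-connected, $q\ge2$, and $n\ge v(H)$ is a fixed integer. A graph is \emph{small} if it has at most $n$ vertices. Colourings are edge-colourings with colours from $[q]$, and a colouring is \emph{$H$-free} if it has no monochromatic copy of $H$. In a partial colouring, uncoloured edges belong to no monochromatic subgraph. We write $N[u]=N(u)\cup\{u\}$. A $2$-connected graph is \emph{prime} if no two adjacent vertices separate it. Such graphs are also known as $2.5$-connected.

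\medskip\noindent
{\bf Ears and convex subgraphs.}
An \emph{ear} of a graph $J$ over a graph $Q$ is a path in $J$ that has two distinct ends in $Q$, but no other vertex and no edge in $Q$. It is \emph{plain} if its ends are adjacent in $Q$ and not in $J$. If $J$ is $2$-connected and has two vertices in $Q$, then every edge of $J$ outside $Q$ lies on an ear.

An induced subgraph $Q$ of $G$ is \emph{convex} if every small connected subgraph of $G-V(Q)$ has at most two neighbours in $Q$, which are adjacent if there are two. Each small ear over $Q$ then \emph{sits on} an edge of $Q$, namely the one joining its ends. The \emph{projection} to $Q$ of a small subgraph $J$ consists of $J\cap Q$ and the edges on which the ears of $J$ sit.

We call $G$ \emph{treelike} if it comes with a family of convex subgraphs of diameter at most $2n$, its \emph{parts}, such that every small induced cycle lies in a part.

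\begin{observation}\label{obs:convex}
\begin{enumerate}
\item[(a)] Convexity is transitive. If $G_1\cap G_2$ is convex in $G_1$ and in $G_2$, for example if it is empty, a vertex or an edge, then $G_1$ and $G_2$ are convex in $G_1\cup G_2$. If moreover both are treelike, so is their union.
\item[(b)] Let $J$ be small and $2$-connected, with at least three vertices in a convex subgraph $Q$. Then its projection to $Q$ is $2$-connected. If $J$ is prime, its ears over $Q$ are plain.
\item[(c)] If $C$ is a small cycle through an edge $f$ of a treelike graph, then some part contains $f$ and a third vertex of $C$.
\item[(d)] A treelike graph stays treelike if two edges at distance more than $10n$ are identified.
\end{enumerate}
\end{observation}

\begin{proof}
(a) Let $Q$ be convex in $G_1$, and $G_1$ in $G$. A small connected set outside $Q$ either avoids $G_1$, or meets $G_1$ in a connected set with the same neighbours in $Q$. This gives transitivity. The second assertion is immediate. For the third, a small induced cycle contained in neither $G_i$ would have an ear over $G_1$ sitting on a chord.

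(b) A path between vertices of $Q$ projects to a path on a subset of its vertices. If an ear sits on an edge of $J$, then the ends of this edge separate $J$.

(c) A shortest cycle through $f$ on vertices of $C$ is induced.

(d) A violation would lie within distance $3n$ of the new edge. There the graph looks like two disjoint copies of the old graph glued along one edge, and (a) applies.
\end{proof}

\noindent
{\bf Hypergraphs.}
Erd\H{o}s and Hajnal~\cite{EH} proved that for each $k\ge2$ there are $k$-uniform hypergraphs with arbitrarily large girth and chromatic number. Hence there are also ones with arbitrarily large girth and average degree. The only other external result we need is the following.

\begin{theorem}[Theorem 1.7 in~\cite{RR}]\label{thm:girth}
For every linear uniform hypergraph $\cB$ and all $c,m\ge1$ there is a linear hypergraph with a family of induced copies of $\cB$ such that the following hold.
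\begin{enumerate}
\item[(i)] Every $c$-colouring of the hyperedges makes a member of the family monochromatic.
\item[(ii)] Any set of at most $m$ members is contained in a subfamily that can be listed so that each member meets the union of its predecessors in at most one vertex or in exactly a common hyperedge.
\end{enumerate}
\end{theorem}

\noindent
{\bf The structure of $H$.}
Choose a smallest non-empty connected set $I\se V(H)$ that has exactly two neighbours $a,b$, and for which $H-I$ contains an $a$--$b$ path. (For an edge $ab$, any component of $H-\{a,b\}$ is a candidate.) Put $L=H[I\cup\{a,b\}]$. Then $|I|=1$ precisely if $H$ has a vertex of degree two. If $|I|\ge2$, then $L+ab$ is $3$-connected, since a separating pair would cut off a smaller candidate avoiding $a$ and $b$.

Fix $u\in I$, and let $e=uv$ be an edge of a shortest $a$--$b$ path through $u$. Such a path exists by $2$-connectivity, and it lies in $L$. Note that $N[u]\se V(L)$, and that any edge at a vertex of degree two may serve as $e$. Let $g$ be the length of a shortest cycle through $u$. We use the symbols $I,L,a,b,u,v,e$ in every copy of $H$.

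Splitting $H$ repeatedly along separating edges decomposes it into prime induced subgraphs, its \emph{atoms}. Starting from any atom, they can be listed so that each meets the union of its predecessors in exactly one edge. With the atoms as parts, $H$ is treelike.

Some atom $A_0$ contains $L$. If $|I|=1$, this is because a shortest cycle through $u$ is induced. If $|I|\ge2$, it is because $H$ contains a subdivision of $L+ab$, so that no two vertices separate two vertices of $L$. No other atom meets $I$, since it would share two edges with $A_0$.

\begin{lemma}\label{lem:Y}
There is a set $Y\se E(H-u)$ with exactly one edge in each atom. Every cycle of $H$ has at least two edges outside $Y$.
\end{lemma}

\begin{proof}
List the atoms starting from $A_0$, and pick an edge of $A_0-u$. In each later atom pick a new edge, unless the edge it shares with its predecessors was already picked. Now consider a shortest cycle with at most one edge outside $Y$. A chord would give a shorter one. So the cycle lies in an atom, but it has two edges in $Y$, a contradiction.
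\end{proof}

\noindent
{\bf Counting cycles.}
For an edge $f$ of a graph $J$ let $p(J,f)=(c_3,c_4,\dots)$, where $c_k$ is the number of $k$-cycles of $J$ through $f$. Sequences, and pairs of sequences, are compared lexicographically. Let $J$ and $D$ be $2$-connected graphs with a common edge $f$. We say that $D$ \emph{dominates} $J$ at $f$ if, for every cycle of $J$ through $f$ that is not contained in $D$, there is a shorter cycle of $D$ through $f$ that is not contained in $J$.

\begin{lemma}\label{lem:dom}
If $D$ dominates $J$ at $f$, then $J=D$ or $p(J,f)<p(D,f)$. Moreover, $D$ dominates $J$ at $f$ in each of the following cases.
\begin{enumerate}
\item[(i)] All ears of $J$ over $D$ are plain.
\item[(ii)] $D$ is $H$ or $A_0$, the edge $e$ is not in $J$, and $f$ has no end in $I$. Every non-plain ear of $J$ over $D$ has both ends in $N_H[u]$, and has length at least three unless it ends at $u$.
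\end{enumerate}
\end{lemma}

\begin{proof}
Any two edges of a $2$-connected graph lie on a common cycle. So if $J\ne D$, some cycle through $f$ lies in exactly one of the two graphs. By domination, all shortest such cycles lie in $D$, which gives $p(J,f)<p(D,f)$.

Now take a cycle of $J$ through $f$ that is not contained in $D$, and replace each plain ear on it by the edge joining its ends. If there are no other ears, this is the desired cycle. This proves (i).

In (ii), suppose that a non-plain ear remains. A maximal run of vertices that lie in $I$ or inside non-plain ears is flanked on the cycle by $a$ and $b$. As $f$ has no end in such a run, there is exactly one. Let $\Pi$ be the corresponding $a$--$b$ path, and let $s,t$ be its first and last vertices in $N_H[u]$. Every edge or ear at $u$ leads to $N_H(u)$, so $s,t\ne u$. The segment of $\Pi$ from $s$ to $t$ contains all non-plain ears, and hence has length at least three. Replacing it by $sut$ gives a shorter $a$--$b$ path through $u$ in $L$. By the choice of $e$, some such path contains $e$. We substitute it for $\Pi$.
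\end{proof}

We need a device that keeps $f$ away from $I$ when $|I|\ge2$. A \emph{marking} is either \emph{trivial}, or is given by a $3$-connected graph and a spanning subgraph $L^*$ that misses at most one of its edges. Under the trivial marking all edges of all graphs are \emph{marked}. Otherwise, $f$ is \emph{marked in $J$} if it lies in a copy $L'\se J$ of $L^*$ such that the ends of the missing edge, if there is one, are joined in $J$ by a path with no inner vertex in $L'$. We call $L'$ a \emph{witness}. No two vertices separate two vertices of a witness in $J$. This has the following consequence.
\begin{equation}\label{eq:mark}
\parbox{0.86\textwidth}{Let $f$ be marked in a small $2$-connected graph $J$, and let $Q\ni f$ be convex. If the ears of $J$ over $Q$ are plain, then the witness lies in $Q$, and $f$ is marked in $Q$.}
\end{equation}
Indeed, the two neighbours of a component of $J-V(Q)$ separate it from an end of $f$, and the extra path can be projected to $Q$.

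The \emph{weight} $\wt(J)$ is the largest pair $(p(A,f),p(J,f))$, where $A$ is a prime subgraph of $J$ and $f$ is marked in $A$. It is $-\infty$ if there is no such pair.

The trivial marking is \emph{admissible} for $H$ if $|I|=1$. A non-trivial marking is \emph{admissible} if $L^*$ is not contained in any graph formed from disjoint copies of $L-e$ by identifying all copies of $u$, and all copies of $v$.

\begin{lemma}\label{lem:marking}
Any two $2$-connected graphs $H_1,H_2$ have a common admissible marking under which at least one of them has weight greater than $-\infty$.
\end{lemma}

\begin{proof}
Let $I_i,L_i$ belong to $H_i$. If $|I_1|=|I_2|=1$, use the trivial marking. Otherwise let $L^*$ be one of the $L_i$ with $|I_i|\ge2$, chosen to maximise $\max_f p(L_i,f)$ and viewed as a subgraph of $L_i+ab$. Together with a shortest $a$--$b$ path in $H_i-I_i$, it forms a prime subgraph with marked edges.

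Suppose that a copy $J$ of $L^*$ lies in a union of copies of $L_k-e$ as above. If $|I_k|=1$, this union is a subgraph of some $K_{2,t}$, whereas $J$ has two adjacent vertices of degree at least three. If $|I_k|\ge2$, let $f$ maximise $p(J,f)$, and let $D$ be the copy of $L_k$ containing $f$. All ears of $J$ over $D$ join $u$ and $v$, so they are plain. As $e\notin J$, Lemma~\ref{lem:dom} gives $p(J,f)<p(D,f)$, contrary to the choice of $L^*$.
\end{proof}

Lemma~\ref{lem:tidy} below holds for every admissible marking. When applying it outside Section~\ref{sec:equiv}, we use the marking obtained for $H_1=H_2=H$.

\section{Proof of Theorem~\ref{thm:senders}}\label{sec:senders}

Our basic gadget forbids one colour on an edge, provided that certain edges avoiding one of its ends are coloured as intended.

Let $j\in[q]$, $d=\deg_H(u)$ and $\Lambda=(N_H(u)\sm\{v\})\times([q]\sm\{j\})$. Take a $d|\Lambda|$-uniform hypergraph on a set $[N]$ with girth more than $2n$ and chromatic number more than $|\Lambda|$. Split each hyperedge into $d$-sets, one labelled by each element of $\Lambda$. A \emph{$j$-relay} consists of the following copies of $H$.
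\begin{itemize}
\item The \emph{blockers} $D_1,\dots,D_N$ share the vertices $x=u$ and $y=v$ and are otherwise disjoint. We write $w_t$ for the copy of $w$ in $D_t$.
\item For each $d$-set $E$, with label $(w,k)$ say, there is a \emph{link} $D_E$. In it $u=x$, the neighbours of $u$ are the vertices $w_t$ with $t\in E$, and all other vertices are new.
\end{itemize}
We call $xy$ the \emph{root}, $x$ the \emph{apex}, the other edges at $x$ the \emph{spokes}, and the edges avoiding $x$ the \emph{inputs}. The \emph{standard colouring} gives colour $j$ to each $D_t-xy$, and colour $k$ to $D_E-x$ if $E$ has label $(w,k)$. Relays have two properties.
\begin{enumerate}
\item[(R1)] If the inputs have their standard colours and no blocker or link is monochromatic, then the root does not have colour $j$.
\item[(R2)] No small path in the relay that avoids $x$ and $y$ is an ear over a blocker or a link.
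\end{enumerate}
For (R1), suppose the root has colour $j$. Then each $D_t$ has a spoke $xw_t$ of some colour $k\ne j$, and we assign $(w,k)$ to $t$. This assignment is constant on some hyperedge, and the $d$-set with the matching label gives a monochromatic link. Property (R2) follows from the girth.

Consider a partially coloured treelike graph. A coloured edge $f$ of a part $Q$ is \emph{clean} in $Q$ if no small ear over $Q$ in the colour of $f$ sits on $f$. The part $Q$ is \emph{silent} at $f$ if no small monochromatic cycle through $f$ has a third vertex in $Q$. By Observation~\ref{obs:convex}(c), $f$ is clean in $Q$ if all other parts containing $f$ are silent at $f$.

\begin{observation}\label{obs:apex}
Let a part $Q$ be a $j$-relay in its standard colouring, whose spokes lie in no other part. A small $2$-connected subgraph that is monochromatic in a colour other than $j$ and has three vertices in $Q$ avoids the apex. In particular, $Q$ is silent at its root if the root has a colour other than $j$.
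\end{observation}

\begin{proof}
No small ear sits on a spoke. So the projection of the subgraph contains no spoke, and it is $2$-connected.
\end{proof}

We call the graph \emph{tidy} if each part, with the possible exception of one distinguished part $K$, has one of the following types.
\begin{enumerate}
\item[(T1)] A copy of $H$ without a monochromatic atom.
\item[(T2)] A copy of $H$ whose edges are all coloured and clean.
\item[(T3)] A copy of $H$ in which the edges of $H-u$ are clean and have a common colour, which $e$ does not have.
\item[(T4)] A $j$-relay in its standard colouring, whose root has a colour other than $j$, whose inputs are clean, and whose spokes lie in no other part.
\end{enumerate}

The next lemma controls all unwanted copies of $H$. Its second step is related to a result of Reiher, R\"odl and Schacht~\cite[Section 2]{RRS}, by which a forest of copies of a prime graph contains no further copies.

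\begin{lemma}\label{lem:tidy}
Let $J$ be a small monochromatic $2$-connected subgraph of a tidy graph. Suppose that $\wt(J)\ge\wt(H)$ and that $\wt(J)$ is attained by $A$ and $f$. Then $J$ is a part of type (T2), or $K$ contains $f$ and at least three vertices of $A$.
\end{lemma}

\begin{proof}
By Observation~\ref{obs:convex}(c), some part $Q$ contains $f$ and three vertices of $A$. Assume that $Q\ne K$.

\medskip\noindent
\emph{Step 1: we choose a copy $D$ of $H$ containing $f$.} There are three cases.

($\alpha$) $Q$ has type (T1), (T2) or (T3). We put $D=Q$.

($\beta$) $Q$ is a $j$-relay and $J$ has a colour other than $j$. Then $x\notin J$ by Observation~\ref{obs:apex}, and $f$ lies in $D_E-x$ for some link $D_E$. Let $D$ arise from $D_E$ by putting $y$ in place of $x$. The new edges at $y$ are only formal.

Consider an ear of $J$ over $D$ and project it to $Q$. Its ends are not both in $D_E-x$, by (R2) and since inputs are clean. So one end is $y$. The other end $w$ has a neighbour in $Q$ outside $D_E$, and hence is adjacent to $x$ in $D_E$. If $wy$ is an edge of $Q$, it has colour $j$. Therefore all ears of $J$ over $D$ are plain, and $D$ is convex in $J\cup D$.

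($\gamma$) $Q$ is a $j$-relay and $J$ has colour $j$. Let $D$ be the blocker containing $f$. Its edge $e=xy$ is not in $J$. We claim that
\begin{equation}\label{eq:ears}
\text{every non-plain ear of $J$ over $D$ has both ends in $N_D[u]$ and length at least $g$.}
\end{equation}
Such an ear does not join $x$ and $y$, and it cannot sit on a spoke or an input of $D$. So its projection to $Q$ is again an ear over $D$. By (R2), one end is $x$ or $y$. The other end lies in a link $D_E$, and so it is a neighbour of $x$. From there the projection runs through $D_E-x$ to another neighbour of $x$. This takes at least $g-2$ edges, none of colour $j$, and each of them stands for at least two edges of $J$. Hence the ear has length at least $2(g-2)+1\ge g$.

\medskip\noindent
\emph{Step 2: we find an atom $A'$ of $D$ in which $f$ is marked and which dominates $A$ at $f$.}
It suffices to find an atom that is convex in $J\cup D$ and contains $f$ and three vertices of $A$. Indeed, Observation~\ref{obs:convex}(b), Lemma~\ref{lem:dom}(i) and \eqref{eq:mark} then apply. In cases ($\alpha$) and ($\beta$) all atoms are convex, and the ears of $A$ over $D$ are plain. So a cycle of $A$ through $f$ projects to a cycle of $D$, and Observation~\ref{obs:convex}(c) provides the atom.

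In case ($\gamma$), let $A_0^+$ be the union of $A_0$ and the ears of $J$ over $D$. These ears end in $N_D[u]\se V(A_0)$. Thus $J\cup D$ arises from $A_0^+$ by gluing on the other atoms along edges. All these pieces are convex, and one of them contains $f$ and three vertices of $A$. We are done unless this piece is $A_0^+$, so assume that it is. Then $f\in A_0$, and the ears of $A$ over $A_0^+$ are plain. Consequently every non-plain ear of $A$ over $A_0$ is as in \eqref{eq:ears}. We show that $A'=A_0$ works.

Suppose that the marking is trivial, so that $I=\{u\}$. If $f$ avoids $u$, use Lemma~\ref{lem:dom}(ii). Otherwise $e$ and $f$ are the two edges at $u$, and they lie on a cycle of length $g$ in $A_0$. Every cycle through $f$ with a non-plain ear is longer, and cycles with only plain ears are shortened as in Lemma~\ref{lem:dom}(i).

Suppose now that the marking is non-trivial, and let $L'\se A$ be a witness for $f$. By \eqref{eq:mark}, $L'$ lies in $Q$ and in $A_0^+$. Its edges have colour $j$, so they are non-root edges of blockers. By admissibility, $L'$ has a vertex in $V(D_t)\sm V(L)$ for some blocker $D_t$. All edges of $Q$ meeting this set are clean inputs of $D_t$. Hence its only possible outside neighbours in $J$ are the vertices $a,b$ of $D_t$. These do not separate two vertices of $L'$, so $L'\se D_t-I$. Since $f\in L'$, we get $D_t=D$ and $L'\se A_0-I$. Thus Lemma~\ref{lem:dom}(ii) applies.

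To see that $f$ is marked in $A_0$, reroute the extra path of the witness, if there is one. Replace its plain ears by edges. Its vertices in $I$ and its non-plain ears, if any, lie on a single $a$--$b$ segment, which we replace by a path through $I$.

\medskip\noindent
\emph{Step 3: we show that $J=D$.} By Step 2,
\[
(p(A',f),p(D,f))\le\wt(H)\le\wt(J)=(p(A,f),p(J,f)).
\]
Lemma~\ref{lem:dom} forces $A=A'$, and so $p(D,f)\le p(J,f)$. In particular $D$ has a monochromatic atom, and $Q$ is not of type (T1).

For type (T2) and in case ($\beta$), all ears of $J$ over $D$ are plain. For type (T3), $J$ has the colour of $D-u$, so its ears sit on edges at $u$. For type (T3) and in case ($\gamma$) we have $e\notin J$. Hence $A\ne A_0$, the edge $f$ has no end in $I$, and Lemma~\ref{lem:dom}(ii) applies. So $D$ always dominates $J$ at $f$, and therefore $J=D$. This is possible only for type (T2).
\end{proof}

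We now construct a sender with $q$ signal edges $r_1,\dots,r_q$. To \emph{attach} it to $q$ distinct edges of a graph, we add a disjoint copy and identify the signal edges with the given edges.

\begin{lemma}\label{lem:S}
There is a coloured treelike graph $S$ with edges $r_1,\dots,r_q$ of colours $1,\dots,q$, at pairwise distance more than $10n$, such that the following hold.
\begin{enumerate}
\item[(S1)] Every $H$-free colouring of $S$ gives distinct colours to $r_1,\dots,r_q$.
\item[(S2)] The parts within distance $n$ of $r_i$ are relays. They cover all edges within that distance, and their union arises from $r_i$ by gluing on relays along their roots, one at a time.
\item[(S3)] All parts have type (T1) or (T4), and those containing $r_i$ are silent at $r_i$. This stays true when $S$ is attached in a larger treelike graph, as long as its non-signal edges lie in no further parts.
\end{enumerate}
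\end{lemma}

\begin{proof}
\emph{Moving away from the signal edges.}
Start with disjoint edges $r_1,\dots,r_q$ of colours $1,\dots,q$, and call them current. In one round, for each current edge $f$ and each colour $j$ other than that of $f$, glue on a $j$-relay with root $f$ in its standard colouring. Its apex is an end of $f$ nearest to the edges $r_i$. The new inputs become the current edges.

The sum of the distances from the two ends of a current edge to the edges $r_i$ is larger for each input than for the corresponding root. So after enough rounds we have a graph $P$, with a colouring $\varphi$ and a set $U$ of current edges, such that the set $V_U$ of their ends is at distance more than $10n$ from all $r_i$. By (R1), a colouring of $P$ that agrees with $\varphi$ on $U$ and has no monochromatic blocker or link gives colour $i$ to $r_i$.

\medskip\noindent
\emph{Tests.}
Introduce edge labels $\mu_1,\dots,\mu_q,\nu_1,\dots,\nu_q$. Edges labelled $\mu_i$ or $\nu_i$ get colour $i$. A \emph{$(\lambda,\lambda')$-test} is a copy of $H$ in which the edges outside $Y$ have label $\lambda$ and the edges of $Y$ have label $\lambda'$.

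For $f\in U$, a \emph{$(\lambda,f)$-test} also has label $\lambda$ outside $Y$, but each edge of $Y$ is identified with the edge $f$ of its own copy of $P$. Since $Y$ is a forest, and so bipartite, we can arrange that a vertex shared by several of these copies plays the same role in all of them.

Let $B$ be the disjoint union of a $(\nu_i,\nu_k)$-test and a $(\mu_i,\nu_k)$-test for all $i\ne k$, and of a $(\mu_i,f)$-test, with its copies of $P$, for all $f\in U$ and $i\ne\varphi(f)$. With the tests and relays as parts, $B$ is treelike, and its copies of $P$ are convex.

Call a colouring of $B$ \emph{uniform} if each label class is monochromatic and all copies of $P$ have the same colouring on $U$. Consider a uniform colouring without a monochromatic test. The classes $\nu_i$ have distinct colours, so after renaming colours $\nu_i$ has colour $i$. Then $\mu_i$ has colour $i$, and finally each $f\in U$ has colour $\varphi(f)$.

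\medskip\noindent
\emph{Forcing a uniform copy of $B$.}
To \emph{place} $P$ on a set of size $|V_U|$ is to identify $V_U$ with this set by some bijection, all other vertices being new. The copies of $P$ in $B$ are placed on the hyperedges of a hyperforest. Let $\cB$ be a disjoint union of $|V_U|$-uniform hypergraphs of sufficiently large girth and average degree, one for each tree of this hyperforest.

However $P$ is placed on the hyperedges of $\cB$, each tree can be found in its own hypergraph with all roles preserved. To see this, repeatedly delete all hyperedges in which a given vertex plays a given role, if there are fewer than $v(B)$ of them. Some hyperedges survive, and among these the tree embeds greedily. We can therefore complete a copy of $B$ by adding labelled edges and new vertices. The resulting graph is treelike, with convex copies of $P$. Indeed, by the girth, the union of $B$ and any $n+3$ copies of $P$ can be assembled by gluing along at most one vertex at a time.

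Apply Theorem~\ref{thm:girth} to $\cB$ with $c=q^{|U|}$ and $m=n+3$. Place $P$ once on each hyperedge used by the family, and complete a copy of $B$ in each member as above. Call the result $G_0$. Every colouring of $G_0$ has a copy of $B$ whose copies of $P$ agree on $U$.

The graph $G_0$ is treelike. A violation would be visible in at most $n+3$ members. By Theorem~\ref{thm:girth}(ii), it would then occur in a graph assembled from completed members by gluing along at most one vertex or along a copy of $P$. This contradicts Observation~\ref{obs:convex}(a).

Next we treat the $2q$ labels in turn. Given $G_{t-1}$, apply Theorem~\ref{thm:girth}, with $c=q$ and $m=n+3$, to the graph formed by the edges with the $t$-th label. Extend each member of the family to a copy of $G_{t-1}$ using new vertices, and let $G_t$ be the union. Copies overlap only in a vertex or an edge with that label, so labels and colours are well defined. As before, $G_t$ is treelike. Going back through these steps, we find a uniform copy of $B$ in every colouring of $G_{2q}$.

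Each copy of $P$ meets the rest of $G_{2q}$ only in its set $V_U$. For each $i$, identify all copies of $r_i$, one at a time. The resulting graph $S$ is treelike by Observation~\ref{obs:convex}(d). The distance condition, (S1) and (S2) follow from what we have shown.

\medskip\noindent
\emph{Verification of (S3).}
Tests have type (T1) by Lemma~\ref{lem:Y}. Spokes lie in only one part, so relays are silent at their roots by Observation~\ref{obs:apex}. The other parts containing an input $f$ of a relay are relays with root $f$, or $(\mu_i,f)$-tests. It remains to show that such a test is silent at $f$.

No small cycle has exactly one edge labelled $\mu_i$ (in the given copy of $S$). A shortest such cycle would have no chord, whatever the label of the chord. So it would lie in a test, contrary to Lemma~\ref{lem:Y}.

Now suppose that a small monochromatic cycle through $f$ has a third vertex in a $(\mu_i,f)$-test. Its colour is not $i$, so it has no edge labelled $\mu_i$. Its projection to the test is a cycle, and so contains such an edge. This edge and the ear sitting on it form a cycle of the kind just excluded.
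\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:senders}]
By (S3) and Lemma~\ref{lem:tidy}, the colouring of $S$ is $H$-free. So $S$ is a negative sender. Attach a second copy to $r_1,\dots,r_{q-1}$ and a new isolated edge $r'$. The result is again tidy, and it is a positive sender for $r_q$ and $r'$. Finally, $n$ can be arbitrarily large.
\end{proof}

For the applications we need pattern gadgets, as introduced in~\cite{BCG}, that preserve tidiness.

\begin{lemma}\label{lem:pattern}
Let $X$ be treelike, let $\emptyset\ne Z\se E(X)$, and let $\Phi$ be a set of colourings of $Z$ that is closed under permuting colours. We can add disjoint edges and disjoint copies of $H$, and attach copies of $S$ to edges of these and of $Z$, so that the following hold for the resulting graph $G$.
\begin{enumerate}
\item[(P1)] Every $H$-free colouring of $G-(E(X)\sm Z)$ restricts to a member of $\Phi$.
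\item[(P2)] Suppose that a tidy partial colouring of $X$ restricts to a member of $\Phi$, that $X$ has no relay as a part, and that the edges required to be clean lie in only one part of $X$. Then it extends to all new edges so that $G$ is tidy, no new part is monochromatic, and the new parts are silent at the edges of $Z$ they contain.
\end{enumerate}
\end{lemma}

\begin{proof}
Regard the edges of $Z=\{z_1,\dots,z_m\}$ and the added edges as variables with values in $[q]$. We force two variables to differ by attaching $S$ to them and to $q-2$ new variables. We force them to agree by attaching two copies of $S$ that share $q-1$ new variables. We force three variables not to be all equal by making each edge of a new copy of $H$ agree with one of them, using all three.

Add $q$ pairwise different variables, and name the colours after their values. Now we can also restrict a variable to any list of colours. For a variable $t$ and colours $\alpha\ne\beta$, let $t^{\alpha\beta}$ be a new variable that has list $\{\alpha,\beta\}$ and differs from $t$. Put $t^{\beta\beta}=t$. If $t=\alpha$, then $t^{\alpha\beta}=\beta$. Otherwise $t^{\alpha\beta}$ can take a value other than $\beta$.

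For each colouring $\psi\notin\Phi$ of $Z$, add variables $t_0,\dots,t_m\in\{1,2\}$ with $t_0=1$ and $t_m=2$. For $i\in[m]$ and $\beta=\psi(z_i)$, require that
\[
t_{i-1}^{1\beta},\quad z_i,\quad t_i^{2\beta}
\]
are not all equal. If $Z$ is coloured by $\psi$, this fails at an index with $t_{i-1}=1$ and $t_i=2$. If $z_k\ne\psi(z_k)$ for some $k$, we can meet all requirements with $t_i=1$ for $i<k$ and $t_i=2$ for $i\ge k$. This proves (P1), and shows that every member of $\Phi$ extends to a solution.

For (P2), colour each copy of $S$ by a suitable permutation of its colouring. The graph is treelike by Observation~\ref{obs:convex}(d). The remaining assertions follow from (S3); in particular, the added copies of $H$ have type (T2).
\end{proof}

\section{Proofs of Theorems~\ref{thm:spare}, \ref{thm:full} and~\ref{thm:counter}}\label{sec:contain}

The two positive results use the same construction. Given $F$, form $F'$ by adding a pendant edge at each isolated vertex, and any number of disjoint edges. Let $K$ be the complete graph on $V(F')$. Its edges outside $F'$ serve only for the analysis and are never coloured.

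For each edge $h=xy$ of $F'$, fix an end $x$ and build a gadget $T_h$ from $n$ generations of copies of $H$. Each copy has $u=x$ and is glued on along its edge $e$, which we call its root. The first generation consists of $q$ copies with root $h$. For $k<n$, each non-root edge at $x$ in a copy of generation $k$ is the root of $q-1$ copies of generation $k+1$. Let $Z_h$ consist of the edges of $T_h$ avoiding $x$ and the non-root edges of generation $n$. We use three colourings of $T_h-h$.
\begin{itemize}
\item In the \emph{blocking} colouring, each copy minus its root is monochromatic. The first generation uses all $q$ colours, and the copies on an edge of colour $j$ use the $q-1$ other colours.
\item The \emph{$i$-passive} colouring is defined in the same way, except that the whole first generation uses colour $i$.
\item In the \emph{idle} colouring, the edges of $Y$ have colour $1$ in each copy, and all other edges have colour $q$. As $Y$ avoids $u$, this is consistent, and all edges of $T_h-h$ at $x$ have colour $q$.
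\end{itemize}

Let $X$ be the union of $K$ and the gadgets. It is treelike, with $K$ and the copies of $H$ as parts. Apply Lemma~\ref{lem:pattern} with $Z=\bigcup_h Z_h$, where $\Phi$ consists of the colourings that agree on some $Z_h$ with the blocking colouring, up to a permutation of colours. Delete the edges of $K$ outside $F'$ and call the result $G^*$. It contains $F'$ as an induced subgraph.

We have $G^*\to(H)_q$. Indeed, by (P1) an $H$-free colouring would be blocking on some $Z_h$. By downward induction on the generation, it would be blocking on all of $T_h-h$. Then no colour is available for $h$.

It is therefore enough to prove that
\begin{equation}\label{eq:goal}
\text{$G^*-h$ has an $H$-free colouring for every $h\in E(F')$.}
\end{equation}
A minimal $q$-Ramsey subgraph of $G^*$ then contains $F'$, and hence $F$, as an induced subgraph. Since $F'$ can be arbitrarily large, we obtain infinitely many such graphs.

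\begin{proof}[Proof of Theorem~\ref{thm:spare}]
Given $h$, choose $z\in V(F)$, taking an end of $h$ if $h\in E(F)$. Give $F-z$ an $H$-free colouring with colours from $[q-1]$, and give colour $q$ to the other edges of $F'-h$. The edges of colour $q$ form a forest, and one end of $h$ meets no other colour.

Colour $T_h-h$ blocking and all other gadgets idle. The copies of $H$ in $T_h$ have type (T3). The others have type (T1) whatever the colours of their roots, since $A_0$ has an edge of $Y$ and a non-root edge at $u$. Extend the colouring by (P2).

Suppose that $J$ is a monochromatic copy of $H$, of colour $j$, and let $A$ and $f$ attain its weight. By Lemma~\ref{lem:tidy}, $K$ contains $f$ and three vertices of $A$. By Observation~\ref{obs:convex}(c), each ear of $J$ over $K$ sits on an edge of $F'$, and has an inner vertex in a first-generation copy with that root.

Suppose first that $j<q$. We claim that no ear sits on an edge $xy\ne h$. The projection of such an ear to the first-generation copy would start with a non-root edge $xw_1$. This edge has colour $q$, so a proper initial segment of the ear sits on it. That segment has an inner vertex in a second-generation copy with root $xw_1$. Repeating the argument gives $n$ distinct inner vertices $w_1,\dots,w_n$, which is impossible.

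Thus the projection of $J$ to $K$ consists of edges of colour $j$ and possibly $h$. It is $2$-connected, and one end of $h$ meets no edge of $K$ of colour $j$. So it does not contain $h$. Hence $J\se F-z$, a contradiction.

Suppose now that $j=q$. The ears of $A$ over $K$ are plain. If the marking is non-trivial, then \eqref{eq:mark} puts a witness inside the forest of colour $q$ in $K$, which is absurd. So let the marking be trivial. Each ear over $K$ has length at least $g-1$, as we see by projecting it to its first-generation copy. A cycle of $A$ through $f$ has at least three vertices in $K$ and contains an ear, so its length exceeds $g$. Hence $p(A,f)<p(A_0,e)$, contrary to the choice of $A$ and $f$. This proves \eqref{eq:goal}.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:full}]
By hypothesis we may choose $e$ to be safe. Fix an $H$-free colouring of $F'$, and uncolour $h$. Colour $T_h-h$ blocking. For $h'\ne h$, give $T_{h'}-h'$ an $i$-passive colouring, where $i$ is not the colour of $h'$. All copies of $H$ in the gadgets have type (T3). Extend the colouring by (P2), and suppose that $J$ is a copy of $H$ of colour $j$.

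By Lemma~\ref{lem:tidy}, $J$ has three vertices in $K$. By (S2), it lies in a graph obtained from $X$ by gluing on relays along their roots, one at a time. It contains no input of a link. Otherwise, by $2$-connectivity, it would contain both ends of the root of that relay, contrary to Observation~\ref{obs:apex}.

So $J$ lies in the union of the $j$-th colour class of $F'-h$ and some copies of $H-e$ of colour $j$, which come from gadgets and blockers. Add these copies in the order of their construction, introducing ends of roots as isolated vertices when necessary. Each is glued along a pair that is not an edge of colour $j$. As $e$ is safe, the union is $H$-free. This contradiction proves \eqref{eq:goal}.

It remains to check (a)--(c). Suppose that an edge $e$ is not safe. A copy of $H$ created by gluing on $H-e$ gives a decomposition $H=H'\cup H''$ with the following properties: both graphs have at least three vertices, they share exactly two vertices $s,t$, these are non-adjacent, and $H''+st$ embeds in $H$ with $st$ mapped to $e$. In case (a) no such pair exists.

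In case (b), let $\lambda=(|E(H)|-1)/(v(H)-2)$. Then $|E(H'')|\le\lambda(v(H'')-2)$ and $|E(H')|-1<\lambda(v(H')-2)$. Adding these inequalities contradicts the definition of $\lambda$.

In case (c), let $e$ lie on a longest subdivided edge, of length $\ell$. By (a) we may assume $\ell\ge2$, so $e$ has an end of degree two. One of $H',H''$ is a subpath of a subdivided edge. If it is $H''$, then $e$ lies on a cycle of length at most $\ell+1$, whereas every cycle through $e$ has length at least $\ell+2$. If it is $H'$, then $H''+st$ is isomorphic to a proper $2$-connected subgraph of $H$ with the same value of $|E|-|V|$ as $H$. This is impossible, since $H$ arises from such a subgraph by adding ears, each of which increases this value. So $e$ is safe.
\end{proof}

We turn to the counterexample. A \emph{diamond} is $K_4$ minus an edge. Its two non-adjacent vertices are its \emph{tips}, and the others are its \emph{middle vertices}. Let $H_0$ consist of vertices $s,t$ joined by four internally disjoint \emph{strands}:
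\begin{enumerate}
\item[(1)] a diamond with tips $s,t$;
\item[(2)] a path $swt$;
\item[(3)] an edge $sz$ followed by a diamond with tips $z,t$;
\item[(4)] a diamond with tips $s,z'$ followed by a diamond with tips $z',t$.
\end{enumerate}
This graph is $2$-connected and has $13$ vertices.

\begin{claim}\label{cl:useless}
Let $\Gamma$ contain $H_0$ and a clique $K$ on $12$ vertices. Then $\Gamma-xy$ contains $H_0$ for every edge $xy$ of $K$.
\end{claim}

\begin{proof}
We are done if $\Gamma$ contains a copy of a strand with both ends in $K$ and all other vertices outside $K$. Indeed, the rest of $H_0$ then fits into $K$ without using $xy$. This is clear if $x,y$ are the two ends, or if a vertex of $K$ can be left unused. For strand (2), it follows because $z'$ has no neighbour in strand (1).

In particular, we may assume that no vertex outside $K$ has two neighbours in $K$. Then every diamond with two vertices in $K$ lies in $K$. Fix a copy of $H_0$, and assume that it uses $xy$. It has at least two vertices outside $K$, since a single one would have two neighbours in $K$. So some vertex of $K$ is unused. If $x$ or $y$ has all its $H_0$-neighbours in $K$, we move it to the unused vertex and are done. This settles the case that $xy$ lies in one of the diamonds, as one of its ends is a middle vertex.

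Let $xy=sw$. If $t\in K$, we move $w$. Otherwise the middle vertices of strand (1) are outside $K$, and this diamond together with $wt$ is a copy of strand (3) of the required kind. The case $xy=wt$ is the same with $s$ and $t$ exchanged.

Finally, let $xy=sz$. If $t\in K$, then the diamond with tips $z,t$ lies in $K$, and we move $z$. Otherwise the middle vertices of this diamond and of strand (1) are outside $K$. The two diamonds then form a copy of strand (4) of the required kind.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:counter}]
Apply Lemma~\ref{lem:pattern} for $H_0$ with $X=K\cong K_{12}$ and $Z=E(K)\sm\{xy\}$, where $\Phi$ is the set of constant colourings. Call the resulting graph $F$.

Colour $K$ with one colour and extend by (P2). All edges of $K$ are clean. By Lemma~\ref{lem:tidy}, a monochromatic copy of $H_0$ has an edge in $K$. It has no ear over $K$, so it lies in $K$, which has too few vertices. Thus $F$ is not $q$-Ramsey.

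Now let $G\supseteq F$. By (P1), every $H_0$-free colouring of $G-xy$ is constant on $K-xy$. Give this colour to $xy$. By Claim~\ref{cl:useless}, the colouring stays $H_0$-free. So if $G$ is $q$-Ramsey, then so is $G-xy$, and $G\notin\cM_q(H_0)$.
\end{proof}

\section{Ramsey equivalence results}\label{sec:equiv}

\begin{proof}[Proof of Theorem~\ref{thm:equiv}]
Let $H_1,H_2$ be non-isomorphic and $2$-connected, and let $n\ge v(H_1),v(H_2)$. Take the marking from Lemma~\ref{lem:marking}. We may assume that $\wt(H_2)\ge\wt(H_1)$, and then $\wt(H_2)>-\infty$.

Apply Lemma~\ref{lem:pattern} with $H=X=H_1$ and $Z=E(X)$, where $\Phi$ is the set of constant colourings. By (P1), the resulting graph $G$ is $q$-Ramsey for $H_1$. Colour $X$ with one colour and extend by (P2). This colouring is tidy, with no distinguished part. By Lemma~\ref{lem:tidy}, a monochromatic copy of $H_2$ would be a part of type (T2), and hence a copy of $H_1$. So $G$ is not $q$-Ramsey for $H_2$.
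\end{proof}

\section{Concluding remarks}

{\bf When is the spare colour needed?}
Theorems~\ref{thm:full} and~\ref{thm:counter} stop short of a characterisation.

\begin{problem}
Determine the $2$-connected graphs $H$ for which every graph that is not $q$-Ramsey for $H$ is an induced subgraph of a member of $\cM_q(H)$. Is one safe edge enough?
\end{problem}

\noindent
{\bf Cut vertices.}
Our proofs rely on the fact that gluing graphs at a single vertex creates no new copy of $H$. They do not cover graphs with a cut vertex, and the question of~\cite{FGLPS} remains open for pairs that include such a graph.

\begin{question}
Do Theorems~\ref{thm:spare} and~\ref{thm:senders} hold for every connected graph $H$ that contains a cycle?
\end{question}

\end{document}
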